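\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Meromorphy of local zeta functions]
{A short proof of Kamimoto's theorem on\\ the meromorphy of local zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a non-flat $C^\infty$ function of two variables, and let
$\mu_0(f)$ be the largest multiplicity of a real formal branch of $f$.
Kamimoto proved that the local zeta functions of $f$ continue
meromorphically to $\re(s)>-1/\mu_0(f)$, and to the whole plane if
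$\mu_0(f)\le1$. We give a short, self-contained proof of this theorem,
including its assertion about the poles. The proof is a single induction on
the order of vanishing in one variable. The zeros of $f$ are never
parametrized, and the flat terms are removed by an elementary H\"older-type
inequality.
\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the \emph{local zeta function}
\begin{equation}\label{eq:Z}
Z(f,\varphi)(s):=\int_{\R^2}|f(x,y)|^s\varphi(x,y)\,dxdy
\end{equation}
attached to a real-valued $C^\infty$ function $f$ on a small open
neighborhood $U$ of the origin and to a test function
$\varphi\in C_0^\infty(U)$. The integral is holomorphic for $\re(s)>0$, and
the question is how far to the left it can be continued.

For real analytic $f$ it continues meromorphically to all of $\C$, as
Bernstein and Gel'fand \cite{BeG69} and Atiyah \cite{Ati70} deduced from
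Hironaka's theorem. For $C^\infty$ functions, Greenblatt \cite{Gre06}
determined the critical exponent of integrability. Kamimoto and Nose showed
that a flat term can create a singularity which is not a pole \cite{KaN19},
and they obtained meromorphy on a half-plane for flat perturbations of
monomials \cite{KaN20}; see also Nose \cite{Nos22}. The general result is due
to Kamimoto \cite{Kam22}: for every non-flat $f$, the continuation exists on
a region determined by a formal invariant $\mu_0(f)$.

Kamimoto's proof, the only one known to us, has two halves. The geometric
half uses Rychkov's factorization \cite{Ryc01} and the Malgrange preparation
theorem to describe the zeros of $f$ by continuous complex-valued branches.
These are followed through blowings up of complex surfaces until $f$ is in
``almost normal crossings'' form. The analytic half cuts the resulting
integral along a curve $y=x^p$. It treats one side by Whitney extension and
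the continuation of an integral over a curved region, treats the other by a
van der Corput-type lemma, and lets $p\to\infty$.

We replace each half by one observation. First, there is no need to find the
zeros of $f$. If $f(0,y)$ has order $m$, we straighten the curve
$\partial_y^{m-1}f=0$, which is smooth. Then either one monomial substitution
lowers $m$, or $f$ is a unit times $y^m$ plus terms flat in $x$. Second, these
flat terms can simply be dropped: doing so changes the zeta function by a
function holomorphic for $\re(s)>-1/m$. Every pole therefore comes from an
exact monomial, where integration by parts applies.

The first device is classical. It is the Newton--Puiseux algorithm with a
Tschirnhaus transformation, in the form given by the implicit function
theorem as in Bierstone and Milman \cite{BiM88}. Greenblatt developed
algorithms of this kind for problems in analysis \cite{Gre04}, including
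versions for smooth functions (see \cite[Theorem~3.1]{Gre09}). The use of a
van der Corput-type lemma to reach the exponent $-1/m$ comes from
\cite{Gre06}, \cite{KaN20}, \cite{Kam22}. What we add is the comparison
argument of Lemma~\ref{lem:flat}, which we have not seen used for this
problem, and an induction that carries the meromorphic continuation directly.
No result of the works just cited is used in the proof.

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:inv} checks
that $\mu_0(f)$ is independent of coordinates. Section~\ref{sec:one} reduces
the theorem to a statement suited to induction. Section~\ref{sec:aux} contains
three lemmas on integrals, Section~\ref{sec:proof} carries out the induction,
and Section~\ref{sec:com} contains some comments.

\medskip
{\it Notation and symbols.}
\begin{itemize}
\item $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$ and $\R_+=[0,\infty)$.
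\item A \emph{smooth} function is a real-valued $C^\infty$ function. It is
\emph{flat} at a point if its Taylor series there is zero.
\item $\overline f$ is the Taylor series of $f$ at the origin.
\item Identities between integrals are written for $\re(s)>0$, and an
integral and its continuation have the same name.
\end{itemize}

\section{The problem and the main result}\label{sec:main}

\subsection{The quantity ${\mathfrak m}_0(f)$}
Let ${\mathfrak m}_0(f)$ be the supremum of the numbers $\rho$ such that
$Z(f,\varphi)$ continues meromorphically to $\re(s)>-\rho$ for every
$\varphi\in C_0^\infty(U)$. The problem is to bound ${\mathfrak m}_0(f)$ from
below in terms of $\overline f$.

\subsection{The quantity $\mu_0(f)$}
Assume $\overline f\ne0$. By Puiseux's theorem \cite[Chapter~2]{Wal04}, for a
suitable $N\in\N$ and each choice of sign,
\begin{equation}\label{eq:puiseux}
\overline f(\pm t^N,y)=(\text{unit})\cdot t^{Nm_0}
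\prod_j\bigl(y-\eta_j^\pm(t)\bigr)^{m_j^\pm}
\end{equation}
with distinct $\eta_j^\pm\in t\C[[t]]$. The invariant $\mu_0(f)$ is the
largest among $m_0$ and those $m_j^\pm$ for which $\eta_j^\pm$ has real
coefficients. Equivalently, it is the largest $m\in\Z_+$ for which one of the
following holds:
\begin{enumerate}
\item[(a)] $x^m$ divides $\overline f(x,y)$;
\item[(b)] $(y-\eta(t))^m$ divides $\overline f(\pm t^n,y)$ for some sign,
some $n\in\N$ and some $\eta\in t\R[[t]]$.
\end{enumerate}
To see the equivalence, replace $t$ by $t^N$ in (b) and by $t^n$ in
\eqref{eq:puiseux}, and compare factors. Only (a) and (b) are used below.

\begin{remark}
Formula (2.13) of \cite{Kam22} displays only the sign $+$. Both signs are
needed to obtain the coordinate-free invariant of
\cite[Propositions~8.2 and~8.4]{Kam22}, with which that paper works. For
instance, $(y^2+x^3)^2$ is a reflection of $(y^2-x^3)^2$, so both have
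$\mu_0=2$, but the real branch of the former lies in $x\le0$.
\end{remark}

\subsection{Main theorem}

\begin{theorem}[{\cite[Theorem~2.5]{Kam22}}]\label{thm:main}
Let $f$ be smooth near the origin of $\R^2$ and not flat at the origin, and
let $U$ be sufficiently small.
\begin{enumerate}
\item[(i)] If $\mu_0(f)\le1$, then ${\mathfrak m}_0(f)=\infty$.
\item[(ii)] If $\mu_0(f)\ge2$, then ${\mathfrak m}_0(f)\ge1/\mu_0(f)$.
\end{enumerate}
Moreover, there is $D\in\N$, independent of $\varphi$, such that the poles of
$Z(f,\varphi)$ (in $\C$ in case {\rm(i)}, in $\re(s)>-1/\mu_0(f)$ in case
{\rm(ii)}) have order at most two and belong to $\{-j/D:j\in\N\}$.
\end{theorem}

\begin{remark}
(1) In \cite{Kam22} the poles are placed in finitely many arithmetic
progressions of negative rational numbers, under the assumption that
$\mu_0(f)$ is less than the height of $f$. The last assertion above contains
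that statement.

(2) The bound in (ii) is attained by $f=x^ay^b+x^ay^{b-2}e^{-1/x^2}$ with
$0\le a<b$ and $b\ge2$; see \cite{KaN19}.
\end{remark}

\section{Invariance of $\mu_0(f)$}\label{sec:inv}

\begin{lemma}\label{lem:inv}
Let $m\in\N$. Then $\mu_0(f)\ge m$ if and only if there is a pair
$(\xi,\eta)\neq(0,0)$ of series in $t\R[[t]]$ such that
\begin{equation}\label{eq:arc}
(\partial_x^j\partial_y^k\overline f)(\xi(t),\eta(t))=0
\quad\text{for } j+k<m.
\end{equation}
In particular, linear changes of coordinates preserve $\mu_0(f)$.
\end{lemma}

\begin{proof}
In case (a), take the pair $(0,t)$. In case (b), take $(\pm t^n,\eta)$.
Indeed, if $(y-\eta)^l$ divides $h(\pm t^n,y)$, then differentiation in $y$
and in $t$ shows that $(y-\eta)^{l-1}$ divides $(\partial_yh)(\pm t^n,y)$ and
$t^{n-1}(\partial_xh)(\pm t^n,y)$, hence also $(\partial_xh)(\pm t^n,y)$.
Iterating gives \eqref{eq:arc}.

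Conversely, assume \eqref{eq:arc}. If $\xi=0$, then $\eta\ne0$, so
$(\partial_x^j\overline f)(0,y)=0$ for $j<m$, which is (a). If $\xi\ne0$, a
real change of the parameter makes $\xi=\pm t^n$, and Taylor's formula in $y$
gives (b).
\end{proof}

\section{Reduction to one-sided integrals}\label{sec:one}

Fix $\mu\in\Z_+$. Put $\Omega=\C$ if $\mu\le1$, and
$\Omega=\{\re(s)>-1/\mu\}$ if $\mu\ge2$. We consider the integrals
\[
Z_+(g,\varphi)(s):=\int_{x>0}|g(x,y)|^s\varphi(x,y)\,dxdy.
\]

\begin{definition}\label{def:tame}
Let $g$ be smooth near a point $P=(0,y_0)$.
\begin{enumerate}
\item We call $g$ \emph{tame} at $P$ if there are a neighborhood $V$ of $P$
and $D\in\N$ such that, for every $\varphi\in C_0^\infty(V)$, the function
$Z_+(g,\varphi)$ continues meromorphically to $\Omega$, with poles of order at
most two lying in $\{-j/D:j\in\N\}$.
\item We say that $g$ satisfies $(H_\mu)$ at $P$ if, for every $n\in\N$ and
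every smooth germ $\eta$ with $\eta(0)=y_0$, at least one of the functions
\[
t\longmapsto(\partial_y^kg)(t^n,\eta(t)),\qquad k=0,\dots,\mu,
\]
is not flat at $t=0$.
\end{enumerate}
\end{definition}

The class of functions of $s$ described in (1) is closed under finite sums,
since $D$ may be replaced by any multiple. Condition $(H_\mu)$ says that $g$
has no real formal root of multiplicity greater than $\mu$ on the side $x>0$.

\begin{theorem}\label{thm:ind}
Let $g=x^aF$, where $a\in\Z_+$, $F$ is smooth near $P=(0,y_0)$, and $F(0,y)$
has finite order $m\in\Z_+$ at $y=y_0$. If $g$ satisfies $(H_\mu)$ at $P$,
then $g$ is tame at $P$.
\end{theorem}

This is proved in Section~\ref{sec:proof}. The main theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu=\mu_0(f)$. By Lemma~\ref{lem:inv} we may change coordinates linearly
so that the lowest homogeneous part of $\overline f$ does not vanish at
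$(0,1)$. Then $f(0,y)$ has finite order at $y=0$. Both functions $f(\pm x,y)$
satisfy $(H_\mu)$ at the origin, for otherwise Taylor's formula in $y$ would
give (b) with $m=\mu+1$. By Theorem~\ref{thm:ind} both are tame there.
Finally,
\[
Z(f,\varphi)=\sum_\pm Z_+\bigl(f(\pm x,y),\varphi(\pm x,y)\bigr).\qedhere
\]
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

The first two lemmas are standard (see \cite{GeS64} and \cite{Chr85},
respectively); we include their proofs.

\subsection{Monomials}

\begin{lemma}\label{lem:mono}
Let $a,b\in\Z_+$. Let $\varphi$ be smooth on the closed quadrant $\R_+^2$ with
compact support, and let $u$ be smooth and nowhere zero near that support.
Then
\[
\int_{\R_+^2}|x^ay^bu|^s\varphi\,dxdy
\]
continues meromorphically to $\C$, with poles of order at most two, located
where $as$ or $bs$ is a negative integer. In particular, $x^ay^bu$ is tame at
the origin if $u(0,0)\ne0$.
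\end{lemma}

\begin{proof}
Integrating by parts $n$ times in each variable, we obtain
\[
\prod_{j=1}^n\frac1{(as+j)(bs+j)}
\int_{\R_+^2}x^{as+n}y^{bs+n}\,
\partial_x^n\partial_y^n\bigl(|u|^s\varphi\bigr)\,dxdy.
\]
The new integral is holomorphic where $a\re(s)$ and $b\re(s)$ exceed $-n$, and
$n$ is arbitrary. For the last assertion, treat $y>0$ and $y<0$ separately.
\end{proof}

\subsection{A van der Corput-type lemma}

\begin{lemma}\label{lem:vdc}
Let $m\in\N$, $c>0$ and $0<\tau<1/m$. If $h$ is smooth on an interval $I$ of
length at most $2$ and $|h^{(m)}|\ge c$ on $I$, then $\int_I|h|^{-\tau}$ is
bounded by a constant depending only on $m$, $c$ and $\tau$.
\end{lemma}

\begin{proof}
We claim that $E_\varepsilon=\{|h|\le\varepsilon\}$ has measure at most
$C_m\lambda$, where $\lambda=(\varepsilon/c)^{1/m}$. The set
$\{|h^{(m-1)}|\le c\lambda\}$ is an interval of length at most $2\lambda$,
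which settles the case $m=1$. For $m\ge2$, its complement consists of at most
two intervals, and by induction each of them meets $E_\varepsilon$ in measure
at most $C_{m-1}(\varepsilon/(c\lambda))^{1/(m-1)}=C_{m-1}\lambda$. This
proves the claim, and therefore
\[
\int_I|h|^{-\tau}\le2+C_m\sum_{j\ge0}2^{(j+1)\tau}(2^{-j}/c)^{1/m}<\infty.
\qedhere
\]
\end{proof}

\subsection{Removal of flat terms}

\begin{lemma}\label{lem:flat}
Let $a\in\Z_+$ and $m\in\N$. Near the origin, let
\[
G=u(x,y)y^m,\qquad F=G+\sum_{k=1}^mc_k(x)y^{m-k},
\]
where $u$ and the $c_k$ are smooth, $u(0,0)\ne0$, and every $c_k$ is flat at
$0$. Then the origin has a neighborhood $V$ such that
\[
Z_+(x^aF,\varphi)-Z_+(x^aG,\varphi)
\]
continues holomorphically to $\re(s)>-1/m$ for all $\varphi\in C_0^\infty(V)$.
\end{lemma}

\begin{proof}
Choose a small square $V=(-\delta,\delta)^2$, $\delta<1$, on which
$|F|,|G|\le1$ and $|\partial_y^mF|=|\partial_y^mG|\ge c>0$. Let
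$0<\rho<\tau<1/m$ and $\theta=\tau-\rho$. By Lemma~\ref{lem:vdc} and Fubini's
theorem, $|F|^{-\tau}+|G|^{-\tau}$ is integrable on $V$. In particular
$FG\neq0$ almost everywhere.

For $\re(s)>-\rho$ and $0<B\le A\le1$ we have
\begin{equation}\label{eq:holder}
|A^s-B^s|\le|s|\int_B^Ar^{-\rho-1}\,dr
\le|s|B^{-\tau}\int_B^Ar^{\theta-1}\,dr
\le\frac{|s|}{\theta}B^{-\tau}(A-B)^\theta.
\end{equation}
Apply this to the numbers $|F|$ and $|G|$. On $V\cap\{x>0\}$ we have
$|x^{as}|\le x^{-a}$, and flatness gives $|F-G|^\theta\le Cx^a$. Hence, almost
everywhere on this set,
\[
\bigl|x^{as}(|F|^s-|G|^s)\bigr|
\le\frac{C|s|}{\theta}\bigl(|F|^{-\tau}+|G|^{-\tau}\bigr).
\]
By dominated convergence, $\int_{x>0}x^{as}(|F|^s-|G|^s)\varphi\,dxdy$ is
holomorphic for $\re(s)>-\rho$. Since $V$ does not depend on $\rho$, we may
let $\rho\to1/m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ind}}\label{sec:proof}

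We use induction on $m$, for all $a$, $F$ and $P$ at once. The case $m=0$ is
covered by Lemma~\ref{lem:mono}, so let $m\ge1$.

\subsection{A normal form}
By the implicit function theorem there is a smooth $\psi$ with $\psi(0)=y_0$
and $(\partial_y^{m-1}F)(x,\psi(x))=0$. The substitution
$(x,y)\mapsto(x,y+\psi(x))$ has Jacobian $1$, preserves $x$ and commutes with
$\partial_y$, so it affects neither the hypotheses nor the conclusion. We may
thus assume that $P$ is the origin and $\psi=0$. Taylor's formula in $y$ gives
\begin{equation}\label{eq:normal}
F(x,y)=u(x,y)y^m+\sum_{k=2}^mc_k(x)y^{m-k},
\end{equation}
with $u$ and $c_k$ smooth, $u(0,0)\ne0$ and $c_k(0)=0$. Note the absence of a
term with $k=1$. If $m=1$, the sum is empty and Lemma~\ref{lem:mono} applies.
From now on let $m\ge2$.

\subsection{The case where every $c_k$ is flat}\label{ss:flat}
Here $(\partial_y^kg)(t,0)$ is flat for all $k<m$, so $(H_\mu)$ forces
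$\mu\ge m\ge2$. Thus $\Omega\subset\{\re(s)>-1/m\}$. Since $x^ay^mu$ is tame
by Lemma~\ref{lem:mono}, so is $g$ by Lemma~\ref{lem:flat}.

\subsection{The case where some $c_k$ is not flat}
Let $\operatorname{ord}c_k\in\N\cup\{\infty\}$ be the order of $c_k$ at $0$,
and choose $p,q\in\N$ with $p/q=\min_k(\operatorname{ord}c_k)/k$. Then
\[
c_k(t^q)=t^{pk}b_k(t),
\]
where the $b_k$ are smooth and not all $b_k(0)$ vanish. Fix a small
$\delta_0>0$, and then $R>0$ so large that
\begin{equation}\label{eq:R}
|u(t^q,y)|>\sum_{k=2}^m|b_k(t)|R^{-k}
\quad\text{for } |t|,|y|\le\delta_0.
\end{equation}
We split the integral according to the size of $v=y/x^{p/q}$. Put $L=qa+pm$.

\medskip
\emph{Bounded $v$: the order drops.}
By \eqref{eq:normal},
\begin{gather*}
g_1(t,v):=g(t^q,t^pv)=t^LF_1(t,v),\\
F_1(t,v)=u(t^q,t^pv)v^m+\sum_{k=2}^mb_k(t)v^{m-k}.
\end{gather*}
The polynomial $F_1(0,v)$ has degree $m$, has no term in $v^{m-1}$, and is not
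a multiple of $v^m$. So it is not of the form $u(0,0)(v-v_0)^m$, and its order
at each $v_0\in\R$ is less than $m$. Moreover, $g_1$ inherits $(H_\mu)$ at
each point $(0,v_0)$, because
\[
(\partial_v^kg_1)(t^n,\eta(t))
=t^{npk}(\partial_y^kg)\bigl(t^{nq},t^{np}\eta(t)\bigr).
\]
By the induction hypothesis, $g_1$ is tame at every point $(0,v_0)$.

By compactness there are $\delta\in(0,\delta_0)$ and bounded open intervals
$I_1,\dots,I_l$ covering $[-R,R]$ such that each $(-\delta,\delta)\times I_i$
is a neighborhood as in Definition~\ref{def:tame}\,(1) for $g_1$. Choose
$\chi_i\in C_0^\infty(I_i)$ with $\sum_{i=1}^l\chi_i=1$ on $[-R,R]$, and put
$\chi_0=1-\sum_{i=1}^l\chi_i$. Let $V=\{|x|<\delta^q,\ |y|<\delta\}$. For
$\varphi\in C_0^\infty(V)$,
\begin{equation}\label{eq:split}
Z_+(g,\varphi)(s)=\sum_{i=0}^l
\int_{x>0}|g|^s\varphi\,\chi_i\bigl(y/x^{p/q}\bigr)\,dxdy.
\end{equation}
For $i\ge1$, the substitution $(x,y)=(t^q,t^pv)$ turns the $i$-th term into
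$Z_+(g_1,\varphi_i)(s)$, where
\[
\varphi_i(t,v)=q\,t^{p+q-1}\varphi(t^q,t^pv)\chi_i(v)
\]
belongs to $C_0^\infty((-\delta,\delta)\times I_i)$. These terms therefore
have the required continuation.

\medskip
\emph{Large $v$: a monomial.}
In the term $i=0$, substitute $(x,y)=(z^qw^q,\pm z^p)$ with $z,w>0$ on the
quadrant $\{x>0,\ \pm y>0\}$. Then $v=\pm w^{-p}$, and the term becomes
\begin{equation}\label{eq:outer}
\sum_\pm\int_{\R_+^2}|z^Lw^{qa}u_\pm|^s\varphi_\pm\,dzdw,
\end{equation}
where
\begin{align*}
u_\pm(z,w)&=u(z^qw^q,\pm z^p)+\sum_{k=2}^mb_k(zw)(\pm w^p)^k,\\
\varphi_\pm(z,w)&=pq\,z^{p+q-1}w^{q-1}\varphi(z^qw^q,\pm z^p)\,
\chi_0(\pm w^{-p}).
\end{align*}
The factor $\chi_0(\pm w^{-p})$ equals $1$ for small $w>0$ and vanishes for
$w^p\ge1/R$. Hence $\varphi_\pm$ is smooth on $\R_+^2$ and is supported in the
compact set
\[
\{(z,w)\in\R_+^2:\ z^p\le\delta,\ zw\le\delta,\ w^p\le1/R\}.
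\]
On this set $u_\pm\ne0$, by \eqref{eq:R} with $t=zw$. So Lemma~\ref{lem:mono}
applies to \eqref{eq:outer}.

\medskip
Every term of \eqref{eq:split} now has the required continuation, with a
denominator $D$ independent of $\varphi$. Thus $g$ is tame at the origin, and
the induction is complete. \qed

\section{Final comments}\label{sec:com}

\subsection{An example}
Let $f=(y^2-x^3)^2+e^{-1/x^2}$, so that $\mu_0(f)=2$. This is already in the
form \eqref{eq:normal}, with $m=4$ and $p/q=3/2$. On the side $x>0$,
\[
F_1(t,v)=(v^2-1)^2+t^{-12}e^{-1/t^4}.
\]
At $v=\pm1$ we are in the flat case with $m=2$, and at every other real $v$ we
have $m=0$. On the side $x<0$, the polynomial $(v^2+1)^2$ has no real root.
Thus one step of the induction gives the continuation to $\re(s)>-1/2$.

\subsection{Where the continuation stops}
The restriction to a half-plane arises only in Section~\ref{ss:flat}. If $f$
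is real analytic, then so are $\psi$, $u$ and the $c_k$ at every stage, and a
flat $c_k$ is identically zero. Lemma~\ref{lem:flat} is then unnecessary, and
the same induction recovers the two-dimensional case of \cite{BeG69},
\cite{Ati70}.

\subsection{Almost resolution of singularities}
The paper \cite{Kam22} also constructs an almost resolution of singularities
by ordinary blowings up (Theorem~3.2 there), which is of independent interest.
We neither use nor reprove that result.

\end{document}
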